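# Fillings of lens spaces and the Euclidean algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aceto, McCoy and Park proved two sharp inequalities relating the fundamental group and the second Betti number of a minimal symplectic filling of a lens space. Their proof rests on the classification of these fillings. We give a short proof that does not use the classification. Three quadratic identities show that the vanishing cycles of a filling impose relations with at most three terms, and the Fibonacci bound follows by running the Euclidean algorithm backwards along these relations. The other bound follows by passing to the universal cover.

## 1. Introduction

Let $p>q>0$ be coprime, and let $L(p,q)$ be the result of $-p/q$ surgery on the unknot. Write
$$p/q=[a_1,\dots,a_m]=a_1-\frac1{[a_2,\dots,a_m]},\qquad a_t\ge2,$$
and put $\operatorname{len}(p/q)=m$. Let $F_0=0$, $F_1=F_2=1,\dots$ be the Fibonacci numbers. Throughout, $X$ is a minimal symplectic filling of $(L(p,q),\xi)$, and
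$$d=|\pi_1(X)|,\qquad b=b_2(X).$$

We prove both main theorems of Aceto, McCoy and Park [AMP, Theorems 1.1 and 1.3].

**Theorem A.** *The number $d^2$ divides $p$, and $b\le p/d^2-1$. If $\xi$ is virtually overtwisted, the inequality is strict.*

**Theorem B.** *We have $b\le m$ and $d\le F_{m-b+2}$. Consequently, if $d\ge F_{\ell+2}$ then $b\le \operatorname{len}(p/q)-\ell$.*

### Previous work

Fossati [F, Theorem 1] proved $b\le m$ using Donaldson's theorem. He also applied this inequality to the universal cover of $X$ [F, Theorem 6].

The only proof of Theorems A and B that I know of is the one in [AMP]. It starts from Lisca's classification of the fillings of universally tight lens spaces [L], and from its extension to virtually overtwisted structures by Etnyre–Roy [ER] and Christian–Li [CL], which uses Menke's decomposition theorem. It then analyses Lisca's manifolds through a series of lemmas on continued fractions, admissible tuples and tridiagonal determinants.

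### What is new

The statements are those of [AMP]; the contribution is the proof, which occupies Sections 3–5.

* It uses no classification of fillings, and it treats all tight contact structures at once.
* It needs no admissible tuples, blow-downs or determinant expansions. The only facts about continued fractions it uses are $\operatorname{len}(p/q)\le q$ and $p/(p-1)=[2,\dots,2]$.
* It does not assume Fossati's inequality. Instead it identifies $m-b$ as the number of vanishing cycles of a certain type.

The contact-geometric inputs are the standard planar open books for tight lens spaces and Wendl's general theorem on planar open books. Both already underlie [AMP], where they are used to replace minimal fillings by Stein fillings.

Section 6, which is not needed for Theorems A and B, recovers the equality cases [AMP, Propositions 1.2 and 1.4].

### Sources of ideas

The quadratic invariants in Section 3 are equivalent to the multiplicities of Plamenevskaya and Van Horn-Morris [PV]. The three types of relation in Lemma 2 are modelled on the incidence matrices that de Jong and van Straten found for smoothings of cyclic quotient singularities [dJvS] (see also [NP], and [PS] for the connection with planar open books). We use none of their results. The covering argument in Section 5 is Fossati's, and [AMP] also use the universal cover to detect universal tightness.

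## 2. Two standard facts

Fillable contact structures are tight, so $\xi$ is tight. Put $s=\sum_{t=1}^m(a_t-2)$.

Start with an annulus with core $\gamma_0$. For $t=1,\dots,m$, obtain a curve $\gamma_t$ from a copy of $\gamma_{t-1}$ by performing the following operation $a_t-2$ times:

> Make a new hole next to one of the two boundary circles of the annulus, joined to that circle by a short arc that misses all curves drawn so far. Then slide the current curve across the new hole.

The result is a planar surface $\Sigma$, an annulus with $s$ holes. Let $\delta_1,\dots,\delta_s$ be curves parallel to the boundaries of the holes, in order of creation.

**Fact 1** (Giroux [G], Honda [H]; Schönenberger [S, Theorem 3.3 and its proof]). *Every tight contact structure on $L(p,q)$ is supported by an open book $(\Sigma,\phi)$, where $\Sigma$ is as above and $\phi$ is a product of right-handed Dehn twists, one along each of $\gamma_0,\dots,\gamma_m,\delta_1,\dots,\delta_s$. On $L(p,p-1)$ there is only one tight structure, and it is universally tight.*

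To recall where this comes from, $\gamma_0$ is the standard Legendrian unknot on a page of the annular open book of $S^3$. The operation above stabilizes both the open book and the Legendrian knot, and the choice of boundary circle is the sign of the Legendrian stabilization [E]. Legendrian surgery on $\gamma_1,\dots,\gamma_m$ is the "rolled-up" form of the usual surgery on a chain of unknots. The case $m=1$ is drawn in [PV, §2].

**Fact 2** (Wendl [W]; Niederkrüger–Wendl [NW] for weak fillings). *Suppose a contact 3-manifold is supported by a planar open book $(\Sigma,\phi)$. Then every minimal symplectic filling is deformation equivalent to a Stein filling, and is a Lefschetz fibration over the disc with fibre $\Sigma$. The vanishing cycles are nonzero in $H_1(\Sigma)$, and the product of the right-handed Dehn twists along them is $\phi$.*

Thus $X$ is obtained from $\Sigma\times D^2$ by attaching 2-handles along the vanishing cycles, say $N$ of them. As there are no handles of index greater than 2, the map $\pi_1(\partial X)\to\pi_1(X)$ is onto. So $\pi_1(X)$ is finite cyclic, and
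$$\pi_1(X)=H_1(X)=H_1(\Sigma)/\langle\text{vanishing cycles}\rangle,\qquad b+1=\chi(X)=N-s. \tag{1}$$

## 3. The vanishing cycles

Put $\delta_0=\gamma_0$, with either orientation. For $i\ge1$, orient $\delta_i$ so that the slide across the $i$th hole adds $\delta_i$ to the homology class of the curve. Then $H_1(\Sigma)$ has two bases:
$$\delta_0,\dots,\delta_s\qquad\text{and}\qquad e_0,\dots,e_s,\quad\text{where } e_i=\delta_0+\dots+\delta_i .$$
Each $\gamma_t$ is homologous to one of the $e_i$. For $c\in H_1(\Sigma)$ write
$$c=\sum_i c_i\delta_i=\sum_i\hat c_ie_i,\qquad\text{so that}\quad \hat c_i=c_i-c_{i+1}\quad(c_{s+1}=0).$$

Let $\alpha_0$ be an arc joining the two boundary circles of the annulus, and let $\alpha_i$ be the short arc at the $i$th hole. Suitably oriented, these arcs are dual to the $\delta_i$, so $c_i=\alpha_i\cdot c$. A simple closed curve separates the planar surface $\Sigma$. Therefore
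$$c_i\in\{0,1,-1\}\quad\text{whenever $c$ is a simple closed curve.} \tag{2}$$

From now on, $\sum_c$ denotes the sum over the $N$ vanishing cycles of $X$.

**Lemma 1.** *Put $M_{ij}=\sum_c\hat c_i\hat c_j$. Then:*

* (a) $\sum_c c_0^2=m+1$;
* (b) $\sum_c c_j(c_j-c_i)=1$ *for* $0\le i<j\le s$;
* (c) $M_{ij}=-1$ *if* $|i-j|=1$, *and* $M_{ij}=0$ *if* $|i-j|>1$.

*Proof.* With a suitable sign convention, a Dehn twist along $c$ changes an arc $\alpha$ by the class $(\alpha\cdot c)\,c$. Closed curves in a planar surface have intersection number zero, so the contributions of successive twists add:
$$[\phi(\alpha_i)-\alpha_i]=\sum_c c_i\,c\ \in H_1(\Sigma). \tag{3}$$
Hence the sums $\sum_c c_ic_j$ depend only on $\phi$. So the sum of any quadratic form over the vanishing cycles can be computed from the factorization in Fact 1.

That factorization consists of $m+1$ classes of the form $e_k=\delta_0+\dots+\delta_k$, together with the classes $\delta_k=e_k-e_{k-1}$ for $1\le k\le s$. In (a), each of the former contributes $1$ and the latter contribute $0$. In (b), only $\delta_j$ contributes. In (c), with $i<j$, only $\delta_j$ can contribute, and it does so exactly when $i=j-1$. ∎

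**Lemma 2.** *Suitably oriented, each vanishing cycle has a homology class of one of the following types, where $i<j<k$:*
$$e_i\ \ (\text{a single}),\qquad -e_i+e_j\ \ (\text{a pair}),\qquad e_i-e_j+e_k\ \ (\text{a triple}).$$
*There are exactly $b+1$ singles and $m-b$ triples. In particular, $b\le m$.*

*Proof.* By (2), every term in Lemma 1(b) is nonnegative, and a term with $c_i=-c_j\ne0$ would equal $2$. So no vanishing cycle has coordinates $c_i,c_j$ of opposite signs. Orient each one so that all $c_i\in\{0,1\}$. The nonzero differences $\hat c_i$ are then $\pm1$, they alternate in sign, and the last of them is $+1$.

Now $\hat c_i=-1$ means that $(c_i,c_{i+1})=(0,1)$. By Lemma 1(b) with $j=i+1$, for each $i\in\{0,\dots,s-1\}$ this holds for exactly one vanishing cycle. Suppose one cycle had $\hat c_i=\hat c_j=-1$ with $i\neq j$. It would contribute $1$ to $M_{ij}$, and every other cycle would contribute $0$ or $1$. This contradicts Lemma 1(c).

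So each cycle has at most one coefficient $-1$, which leaves the three listed types. Moreover, exactly $s$ cycles are pairs or triples. By (1), the number of singles is $N-s=b+1$.

Finally, $c_0=\sum_i\hat c_i$ is $1$ for singles and triples, and $0$ for pairs. By Lemma 1(a), there are $m+1$ singles and triples together, hence $m-b$ triples. ∎

For example, the rational ball filling $L(4,1)$ has $m=1$, $s=2$ and vanishing cycles $e_1$, $-e_0+e_2$ and $e_0-e_1+e_2$. These relations present $\mathbb Z/2$.

## 4. Proof of Theorem B

A *move* replaces a pair of nonnegative integers $(u,v)$ by $(u+v,v)$ or by $(u,u+v)$. If we start from $\{u,v\}=\{0,1\}$, then after $r$ moves
$$\min(u,v)\le F_r,\qquad \max(u,v)\le F_{r+1},\qquad 1\le u+v\le F_{r+2}. \tag{4}$$
This follows by induction: the new maximum is the old sum, and the new minimum is at most the old maximum.

Let $x_i$ be the image of $e_i$ in $H_1(X)$. By Lemma 2 there is at least one single $e_a$, and so $x_a=0$. If $s=0$, this gives $d=1$ and we are done. Assume $s\ge1$.

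The class $\sum_c\hat c_i\,c=\sum_jM_{ij}e_j$ vanishes in $H_1(X)$. By Lemma 1(c), this says
$$x_{i-1}+x_{i+1}=M_{ii}\,x_i\qquad(0<i<s).$$
Hence any two consecutive $x_i$ generate $H_1(X)$. In particular, a neighbour of $x_a$ generates $H_1(X)$.

We now fix a generator $g$ and keep track of indices $i<j$ and integers $u,v\ge0$ such that
$$x_i=ug,\qquad x_j=-vg,\qquad\text{and some vanishing cycle $c$ has }\hat c_i\hat c_j=-1. \tag{5}$$
To begin, let $i,j$ be consecutive indices, one of which is $a$. For a suitable generator $g$, the two equations in (5) hold with $\{u,v\}=\{0,1\}$. The cycle $c$ exists because $M_{ij}=-1$.

Given (5), Lemma 2 leaves three possibilities for $c$.

1. If $c=-e_i+e_j$, then $(u+v)g=0$. Stop.
2. If $c=e_h-e_i+e_j$ with $h<i$, then $x_h=(u+v)g$. Replace $i$ by $h$ and $u$ by $u+v$.
3. If $c=e_i-e_j+e_k$ with $k>j$, then $x_k=-(u+v)g$. Replace $j$ by $k$ and $v$ by $u+v$.

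In cases 2 and 3, the new $i,j$ are the outer indices of the triple $c$, so $c$ contributes $+1$ to $M_{ij}$. Since $M_{ij}\le0$, some other vanishing cycle contributes $-1$. Thus (5) holds again, and $(u,v)$ has changed by one move.

The interval $[i,j]$ grows strictly at each move, so no triple is used twice. The process therefore stops after $r\le m-b$ moves. At that point the order $d$ of $g$ divides $u+v$, and (4) gives
$$d\le u+v\le F_{r+2}\le F_{m-b+2}.$$
The last assertion of Theorem B follows because $F_2<F_3<F_4<\cdots$. ∎

## 5. Proof of Theorem A

Let $Y=L(p,q)$. Since $H_2(Y)=0$, we have the exact sequence
$$0\to H_2(X)\to H_2(X,Y)\to H_1(Y)\to H_1(X)\to0 .$$
The group $H_2(X)$ is free, because $X$ is homotopy equivalent to a 2-complex. So the torsion subgroup of $H_2(X,Y)\cong H^2(X)$, which has order $d$, embeds in the kernel of $H_1(Y)\to H_1(X)$. That kernel has order $p/d$. Hence $d^2\mid p$.

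Put $p'=p/d$, so that $p'\ge\sqrt p>1$. Let $q'\equiv q \pmod{p'}$ with $0<q'<p'$. By Fact 2 we may take $X$ to be Stein. Its universal cover $\widetilde X$ is then Stein, and hence minimal. Since $\pi_1(Y)\to\pi_1(X)$ is onto, $\partial\widetilde X$ is the connected $d$-fold cover $L(p',q')$ of $Y$, with the lifted contact structure $\tilde\xi$.

Apply the inequality $b\le m$ of Lemma 2 to $\widetilde X$:
$$d(b+1)=\chi(\widetilde X)\le\operatorname{len}(p'/q')+1\le q'+1\le p'=p/d. \tag{6}$$
Here $\operatorname{len}(p'/q')\le q'$ because the denominator decreases at each step of the continued fraction algorithm. Dividing by $d$ gives $b\le p/d^2-1$.

If equality holds, then $q'=p'-1$. The structure $\tilde\xi$ is fillable, hence tight, hence universally tight by Fact 1. Therefore $\xi$ is universally tight. ∎

## 6. The equality cases

**Proposition C** ([AMP, Propositions 1.2 and 1.4]).

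1. *$(L(p,q),\xi)$ has a minimal filling with $|\pi_1|=d$ and $b_2=p/d^2-1$ if and only if $\xi$ is universally tight and $(p,q)=(nd^2,ndu-1)$, where $n\ge1$, $1\le u\le d$ and $\gcd(u,d)=1$.*
2. *For $\ell\ge1$, it has a minimal filling with $|\pi_1|=F_{\ell+2}$ and $b_2=m-\ell$ if and only if the condition in part 1 holds with $d=F_{\ell+2}$ and $u\in\{F_\ell,F_{\ell+1}\}$.*

The two values of $u$ in part 2 give the same lens space, by identity (7) below.

*Proof of part 1.* Put $n=p/d^2$. Equality in (6) gives $q\equiv-1\pmod{nd}$, so $q=ndu-1$ with $1\le u\le d$. We saw that $\xi$ is then universally tight.

Let $f=\gcd(u,d)$. The cover of $X$ of degree $d/f$ has fundamental group of order $f$, and it is a Stein filling of $L(ndf,ndf-1)$. For this lens space $s=0$, so its minimal fillings are simply connected by Section 4. Thus $f=1$.

The converse is a standard construction [LW, KS]. The $d$th roots of unity act freely on the Milnor fibre of $xy=z^{nd}$ by
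$$(x,y,z)\mapsto(\zeta x,\zeta^{-1}y,\zeta^uz).$$
That fibre is simply connected and has Euler characteristic $nd$. The quotient is a Stein filling of the standard contact structure on $L(nd^2,ndu-1)$, with $|\pi_1|=d$ and $b_2=n-1$. Up to coorientation, every universally tight structure is the standard one [H]. ∎

*Proof of part 2.* We first compute the lengths of the fractions in part 1 by Wahl's recursion (see [KS, Proposition 3.11]). Fix $n$. For coprime $u,v\ge1$ put $d=u+v$ and $T(u,v)=nd^2/(ndu-1)$. We have
$$(ndu-1)(ndv-1)-nd^2(nuv-1)=1. \tag{7}$$
So if $T(u,v)=[a_1,\dots,a_m]$, then $T(v,u)=[a_m,\dots,a_1]$, and the penultimate convergent of $T(u,v)$ has numerator $ndv-1$ and denominator $nuv-1$. Hence
$$[a_1+1,a_2,\dots,a_m,2]=1+\frac{2nd^2-(ndv-1)}{2(ndu-1)-(nuv-1)}=T(u,u+v).$$
By symmetry, either kind of move increases the length by one. Also $T(1,1)$ is $[4]$ or $[3,2,\dots,2,3]$, of length $n$.

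By the Euclidean algorithm, $(u,v)$ is reached from $(0,1)$ by some number $r$ of moves, the first of which leads to $(1,1)$. Then $m=n-1+r$. So a filling as in part 1, which has $b=n-1$, satisfies $m-b=r$. By (4), the conditions $r=\ell$ and $u+v=F_{\ell+2}$ force $\{u,v\}=\{F_\ell,F_{\ell+1}\}$. Conversely, these pairs have $r=\ell$.

It remains to show that any filling with $d=F_{\ell+2}$ and $m-b=\ell$ satisfies $p=(b+1)d^2$, so that part 1 applies. Run the process of Section 4 from any single $e_a$. By (4), it must use all $\ell$ triples. The first triple used is therefore the unique one whose outer indices are closest together. Its middle index must be $a$: otherwise the first move would leave $\{u,v\}=\{0,1\}$ unchanged, giving $d\le F_{\ell+1}$. Hence all $b+1$ singles have the same class.

Let $A$ be the $(s+1)\times N$ matrix with columns $(\hat c_0,\dots,\hat c_s)$. It presents $H_1(X)$, and $M=AA^{T}$. A nonzero maximal minor of $A$ must use exactly one single and all $s$ pairs and triples. Each of these $b+1$ square submatrices also presents $H_1(X)$, so has determinant $\pm d$. The Cauchy–Binet formula gives $\det M=(b+1)d^2$.

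On the other hand, by (3), $M$ represents the variation map $H_1(\Sigma,\partial\Sigma)\to H_1(\Sigma)$ of the open book. The cokernel of this map is $H_1(L(p,q))$, so $\det M=p$. ∎
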